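\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The sharp Werner-Young inequality]{The sharp Werner-Young inequality for Schatten class operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine the best constants in Werner-Young's inequality for the convolutions of quantum harmonic analysis. For all exponents satisfying Young's relation they equal the constants of Beckner and Brascamp-Lieb on phase space. We pass from operators to functions by convolving with a rank-one operator, and we prove a Fisher information inequality which shows that nothing is lost in doing so. This yields R\'enyi entropy power inequalities for classical noise acting on a quantum state.
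\end{abstract}
\maketitle

\section{Introduction}
A basic estimate in classical harmonic analysis is Young's inequality for convolutions. Let $1\leq p,q,r\leq\infty$ satisfy
\begin{equation}\label{eq:Exponents}
1+\frac1r=\frac1p+\frac1q,
\end{equation}
and write $p'$ for the H\"older conjugate of $p$. For functions on $\R^{2d}$ we then have
\begin{equation}\label{eq:Classical}
\|F*G\|_{L^r}\leq C_{p,q}\|F\|_{L^p}\|G\|_{L^q},\qquad
C_{p,q}=(A_pA_qA_{r'})^{2d},\qquad A_p=\left(\frac{p^{1/p}}{p'^{1/p'}}\right)^{\frac12},
\end{equation}
where $A_1=A_\infty=1$. This form of the inequality is due to Beckner \cite{Beckner} and to Brascamp and Lieb \cite{BL}, who also showed that $C_{p,q}$ is the best constant. It is smaller than one when $1<p,q,r<\infty$.

Werner \cite{Werner} extended convolution to operators on $L^2(\R^d)$. For $z=(x,\xi)\in\R^{2d}$ let
\[
\rho(z)f(t)=e^{-\pi i x\cdot\xi}e^{2\pi i\xi\cdot t}f(t-x),\qquad \alpha_z(S)=\rho(z)S\rho(z)^*,
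\]
and let $Pf(t)=f(-t)$. The convolution of a function with an operator, and that of two operators, are
\[
F\star S=\int_{\R^{2d}}F(z)\alpha_z(S)\,dz,\qquad T\star S(z)=\tr\big(T\alpha_z(PSP)\big).
\]
The first includes the localisation operators of time-frequency analysis and the classical noise channels of quantum optics, and the second includes the spectrogram. Werner proved Young's inequality for both with constant one, the Schatten classes $\cS^p$ taking the place of $L^p$. We are concerned with the best constants.

Part of the answer follows from the Hausdorff-Young inequality for the Fourier-Wigner transform. Its best constant was found by Klein and Russo \cite{KR} when the conjugate exponent is an even integer, studied further in \cite{CMMP}, and recently determined for all exponents by Qiu and Xiong \cite{QX}. Since this transform turns the convolutions into products, H\"older's inequality then gives the constant $C_{p,q}$ when $p,q,r'\leq2$. This is one quarter of the triangle of exponents, and it excludes every $r<2$. To our knowledge the best constants have remained unknown in the interior of the other three quarters. The classical proofs in that range rest on tensorisation and rearrangement \cite{Beckner,BL}, transport of measure \cite{Barthe} or a nonlinear heat flow \cite{CLL}, and we know of no way to carry them over to operators.

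Related results are the entropy power inequality for $F\star S$ \cite{HKV,DH}, which corresponds to the limit $p,q,r\to1$, and the recent work on Young's inequality for functions on locally compact groups \cite{WY}. The search for a sharp quantum Young inequality was proposed, for the beam splitter convolution, in \cite{DTG}.

Our starting point is an idea of Samuelsen \cite{Samuelsen}, see also \cite{LS}. He compares Fourier multipliers on $L^p(\R^{2d})$ with their analogues on $\cS^p$ by convolving with a rank-one operator, applying Werner's inequality, and undoing the convolution by division. This requires compact support on the Fourier side and costs a constant depending on that support. We show that almost extremal functions $F$ can be chosen to vary so slowly that the cost tends to one. This gives the best constants in the whole triangle.

\begin{theorem}\label{thm:Main}
Let $1\leq p,q,r\leq\infty$ satisfy \eqref{eq:Exponents}. For all $F\in L^p(\R^{2d})$, $T\in\cS^p$ and $S\in\cS^q$,
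\begin{align*}
\|F\star S\|_{\cS^r}&\leq C_{p,q}\|F\|_{L^p}\|S\|_{\cS^q},\\
\|T\star S\|_{L^r}&\leq C_{p,q}\|T\|_{\cS^p}\|S\|_{\cS^q}.
\end{align*}
In both inequalities the constant $C_{p,q}$ is best possible.
\end{theorem}

For $1<r<\infty$, the R\'enyi entropy powers of a probability density $F$ on $\R^{2d}$ and of a positive operator $S$ of trace one are
\[
V_r(F)=\|F\|_{L^r}^{-r'/d},\qquad V_r(S)=\|S\|_{\cS^r}^{-r'/d}.
\]
Theorem \ref{thm:Main} gives the following quantum version of an inequality of Bobkov and Chistyakov \cite{BC}.

\begin{corollary}\label{cor:EPI}
Let $1<r<\infty$, let $F\in L^r(\R^{2d})$ be a probability density and let $S$ be a positive operator of trace one. Then
\[
V_r(F\star S)\geq e^{-1}r^{\frac1{r-1}}\big(V_r(F)+V_r(S)\big).
\]
\end{corollary}

The constant tends to one as $r\to1$, and in the limit we recover the entropy power inequality of \cite{HKV}.

\section{Preliminaries}
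\subsection{Operator theory}
We write $\|\cdot\|_p$ for the norms of both $L^p(\R^{2d})$ and $\cS^p$, where $\cS^\infty$ consists of all bounded operators. Integrals without limits are taken over $\R^{2d}$. The following facts can be found in \cite{Simon,Bhatia}.

Let $1<p<\infty$. The space $\cS^p$ is reflexive. If $T\geq0$ and $\|T\|_p=1$, then $G=T^{p-1}$ is the only operator with $\|G\|_{p'}\leq1$ and $\tr(TG)=1$. For an orthogonal projection $Q$ we have
\begin{equation}\label{eq:Pinching}
\|QTQ\|_p^p+\|Q^\perp TQ^\perp\|_p^p\leq\|T\|_p^p,\qquad Q^\perp=1-Q.
\end{equation}
The function $t\mapsto t^\theta$ is operator monotone for $0<\theta\leq1$. Finally, let $T$ be a finite diagonal matrix with entries $t_j>0$, and let $X$ be self-adjoint with $X_{jk}=0$ whenever $t_j=t_k$. Then
\begin{equation}\label{eq:Taylor}
\tr(T+sX)^p=\tr T^p+\frac{ps^2}{2}\sum_{t_j\neq t_k}\frac{t_j^{p-1}-t_k^{p-1}}{t_j-t_k}|X_{jk}|^2+O(s^3).
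\end{equation}

\subsection{Operator convolutions}
The maps $\alpha_z$ form a group of isometries of $\cS^p$, which is strongly continuous for $p<\infty$.

\begin{theorem}[\cite{Werner}, see also \cite{LSk}]\label{thm:Werner}
The convolutions $*$ and $\star$ are commutative and associative on $L^1(\R^{2d})$ and $\cS^1$. The two inequalities of Theorem \ref{thm:Main} hold with $1$ in place of $C_{p,q}$.
\end{theorem}

It is convenient to work with the trilinear form
\[
\Lambda(F,T,S)=\int F(z)\tr\big(T\alpha_z(S)\big)\,dz.
\]
By duality, Theorem \ref{thm:Main} says that $C=(A_{p_1}A_{p_2}A_{p_3})^{2d}$ is the best constant in
\begin{equation}\label{eq:Trilinear}
|\Lambda(F,T,S)|\leq C\|F\|_{p_1}\|T\|_{p_2}\|S\|_{p_3},\qquad \frac1{p_1}+\frac1{p_2}+\frac1{p_3}=2.
\end{equation}
If one of the exponents is $1$ or $\infty$, then $C=1$ and \eqref{eq:Trilinear} is Theorem \ref{thm:Werner}. Except in the proof of optimality, we therefore fix $1<p_1,p_2,p_3<\infty$ and put
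\[
b_i=\frac1{p_i},\qquad a_i=1-b_i,\qquad\text{so that}\qquad a_1+a_2+a_3=1.
\]
As $\Lambda(F,T,S)=\Lambda(F(-\,\cdot),S,T)$, we may assume that $p_3\leq p_2$. Since $p_3<p_2'$, H\"older's inequality gives
\begin{equation}\label{eq:L1}
|\Lambda(F,T,S)|\leq\|F\|_1\|T\|_{p_2}\|S\|_{p_3}.
\end{equation}
The polar decomposition and the Cauchy-Schwarz inequality in $\cS^2$ give
\[
|\tr(TS)|^2\leq\tr(|T||S^*|)\tr(|T^*||S|).
\]
Consequently
\begin{equation}\label{eq:Positive}
|\Lambda(F,T,S)|^2\leq\Lambda(|F|,|T|,|S^*|)\,\Lambda(|F|,|T^*|,|S|),
\end{equation}
and it is enough to consider positive $F$, $T$ and $S$.

\subsection{Convolution with a rank-one operator}
Let $\varphi_0(t)=2^{d/4}e^{-\pi|t|^2}$ and $\varphi_z=\rho(z)\varphi_0$, and let $E$ be the orthogonal projection onto $\varphi_0$. We write
\[
\widetilde T(z)=T\star E(z)=\langle T\varphi_z,\varphi_z\rangle,\qquad \Gamma(z)=E\star E(z)=e^{-\pi|z|^2}.
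\]
The next lemma is the form in which we use the method of \cite{Samuelsen}.

\begin{lemma}\label{lem:RankOne}
The following statements hold.
\begin{enumerate}[i)]
\item For $1\leq p\leq\infty$ we have $\|\widetilde T\|_p\leq\|T\|_p$ and $\|f\star E\|_p\leq\|f\|_p$.
\item If $K\in L^1$, $T\in\cS^{p_2}$ and $S\in\cS^{p_3}$, then
\[
\Lambda(\Gamma*K,T,S)=\int(K*\widetilde S)(z)\,\widetilde T(z)\,dz.
\]
\item The functions $\Gamma*K$ with $K\in L^1$ are dense in $L^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) is Theorem \ref{thm:Werner}. For $S\in\cS^1$, associativity gives $(\Gamma*K)\star S=(K*\widetilde S)\star E$. Taking the trace against $T$ proves ii) in this case, and the general case follows by density. For iii), any function with Fourier transform in $C_c^\infty$ is of the stated form, since we may divide by the Fourier transform of $\Gamma$.
\end{proof}

\subsection{Means}
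For $0\leq\theta\leq1$ and $x\in\R$ let $n_\theta(x)=\theta e^x+(1-\theta)e^{-x}$.

\begin{definition}
A \emph{mean} is a function of the form
\[
m(x)=\int_0^1\frac{d\mu(\theta)}{n_\theta(x)},\qquad x\in\R,
\]
where $\mu$ is a probability measure on $[0,1]$.
\end{definition}

These are the Kubo-Ando means \cite{KA} of $e^x$ and $e^{-x}$. We recall the usual criterion.

\begin{lemma}\label{lem:Herglotz}
Let $m$ be holomorphic with $\re m\geq0$ on the strip $|\im x|<\pi/2$. If $m$ is real on $\R$ and $m(0)=1$, then $m$ is a mean.
\end{lemma}
\begin{proof}
The map $\zeta=\tanh(x/2)$ takes the strip onto the unit disc. There $\re m$ is the Poisson integral of a probability measure on the circle. For real $x$ the Poisson kernel is
\[
\frac{1-\zeta^2}{1-2\zeta\cos\phi+\zeta^2}=\frac1{n_\theta(x)},\qquad \theta=\frac{1-\cos\phi}2.\qedhere
\]
\end{proof}

\section{Maximising pairs and their basic properties}\label{sec:Pairs}
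For a non-zero function $K\geq0$ in $L^1$, let $N(K)$ be the supremum of $|\Lambda(K,T,S)|$ over $\|T\|_{p_2}\leq1$ and $\|S\|_{p_3}\leq1$. Then $0<N(K)\leq\|K\|_1$. We call $(T,S)$ a \emph{maximising pair} for $K$ if $T$ and $S$ are positive, have norm one, and $\Lambda(K,T,S)=N(K)$.

We first show that such pairs exist. The argument follows the compactness method of Lieb \cite{Lieb83}, with Lemma \ref{lem:RankOne} supplying the local compactness.

\begin{prop}\label{prop:Existence}
Every non-zero $K\geq0$ in $L^1$ has a maximising pair.
\end{prop}
\begin{proof}
Write $N=N(K)$. By \eqref{eq:Positive} there are positive $T_n,S_n$ of norm one with $\Lambda(K,T_n,S_n)\to N$. Choose $K'\in L^1$ with $\|K-\Gamma*K'\|_1<N/4$. By \eqref{eq:L1} and Lemma \ref{lem:RankOne}, for large $n$,
\[
\frac N2\leq\|K'\|_1\|\widetilde S_n\|_{p_2'}\leq\|K'\|_1\|\widetilde S_n\|_\infty^{1-p_3/p_2'}.
\]
Applying the same $\alpha_z$ to $T_n$ and $S_n$ does not change $\Lambda$, so we may assume that $\widetilde S_n(0)$ is bounded away from zero. Along a subsequence $T_n$ and $S_n$ converge weakly to positive operators $T$ and $S$, and $S\neq0$. Weak convergence gives
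\begin{equation}\label{eq:Split}
N=\Lambda(K,T,S)+\lim_{n\to\infty}\Lambda(K,T_n-T,S_n-S).
\end{equation}

Let $Q$ be the projection onto finitely many Hermite functions, and put
\[
R_n=(T_n-T)-Q^\perp(T_n-T)Q^\perp.
\]
Then $\|R_n\|_{p_2}\leq4$, $\widetilde R_n\to0$ pointwise, and $|\widetilde R_n(z)|\leq4\|Q\varphi_z\|_{L^2}$. The last function decays rapidly, so $\widetilde R_n\to0$ in $L^{p_3'}$. By Lemma \ref{lem:RankOne} and \eqref{eq:L1}, it follows that $\Lambda(K,R_n,Y)\to0$ uniformly for $Y$ in bounded subsets of $\cS^{p_3}$. The same argument applies to $S_n-S$. The limit in \eqref{eq:Split} is therefore at most
\[
N\limsup_{n\to\infty}\|Q^\perp(T_n-T)Q^\perp\|_{p_2}\|Q^\perp(S_n-S)Q^\perp\|_{p_3}.
\]
By \eqref{eq:Pinching},
\[
\limsup_{n\to\infty}\|Q^\perp(T_n-T)Q^\perp\|_{p_2}\leq\big(1-\|QTQ\|_{p_2}^{p_2}\big)^{b_2}+\|Q^\perp TQ^\perp\|_{p_2},
\]
and likewise for $S_n$. Let $Q$ increase to the identity, and put $x=\|T\|_{p_2}^{p_2}$ and $y=\|S\|_{p_3}^{p_3}$. We obtain
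\begin{equation}\label{eq:Dichotomy}
N\leq\Lambda(K,T,S)+N(1-x)^{b_2}(1-y)^{b_3}\leq N\big(x^{b_2}y^{b_3}+(1-x)^{b_2}(1-y)^{b_3}\big).
\end{equation}
Since $b_3=a_2+a_1$, H\"older's inequality bounds the right hand side by $N\max\{y,1-y\}^{a_1}$. As $y>0$, this forces $y=1$. Now \eqref{eq:Dichotomy} gives $\Lambda(K,T,S)=N$ and $x=1$.
\end{proof}

We call $K$ \emph{regular} if it is strictly positive, integrable and of class $C^2$, and its derivatives of order at most two are bounded in modulus by a constant multiple of $K$. For the rest of this section we fix a regular $K$ with $N(K)=1$, a maximising pair $(T,S)$, and a unit vector $v\in\R^{2d}$. We denote by $\partial$ the derivative of a function in the direction $v$, and for an operator we put $\partial X=\frac{d}{ds}\alpha_{sv}(X)|_{s=0}$. Let
\begin{equation}\label{eq:IJ}
h(z)=\tr\big(T\alpha_z(S)\big),\qquad I=\int h\,\frac{(\partial K)^2}{K},\qquad J=-\int h\,\partial^2K.
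\end{equation}
Note that $h$ is continuous and $0\leq h\leq1$. We also write $T_2=T$, $T_3=S$ and
\[
\Phi(Y)=K\star Y,\qquad \Phi^*(X)=\int K(z)\alpha_{-z}(X)\,dz,\qquad G_2=\Phi(S),\qquad G_3=\Phi^*(T).
\]

\begin{lemma}\label{lem:Euler}
For $i=2,3$ the operator $T_i$ is injective and $G_i=T_i^{p_i-1}$. The derivatives $\partial T_i$ and $\partial G_i$ exist in the norms of $\cS^{p_i}$ and $\cS^{p_i'}$, and $\tr(\partial T_i\,\partial G_i)=J$. Moreover,
\begin{equation}\label{eq:DG}
\partial G_2=\Phi(\partial S)=-\int\partial K(z)\alpha_z(S)\,dz,\qquad
\partial G_3=\Phi^*(\partial T)=\int\partial K(z)\alpha_{-z}(T)\,dz.
\end{equation}
\end{lemma}
\begin{proof}
We have $\|G_i\|_{p_i'}\leq1$ and $\tr(T_iG_i)=1$, so $G_i=T_i^{p_i-1}$. If $\langle G_2\psi,\psi\rangle=0$, then $S\rho(z)^*\psi=0$ for all $z$, since $K>0$. The time-frequency shifts of a non-zero function span a dense subspace, so $\psi=0$. Thus $T$ is injective, and the same holds for $S$.

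Applying $\alpha_{sv}$ to $G_i$ amounts to translating $K$. This shows that $\partial G_i$ exists and is given by the integrals in \eqref{eq:DG}. As $\log K$ is Lipschitz, it also shows that
\[
e^{-c|s|}G_i\leq\alpha_{sv}(G_i)\leq e^{c|s|}G_i
\]
for some $c>0$. Choose an integer $n\geq1/(p_i-1)$. Then $R=T_i^{1/n}$ is a power of $G_i$ with exponent at most one, so it satisfies the same two inequalities. Hence $\alpha_{sv}(R)-R=R^{1/2}ZR^{1/2}$ with $\|Z\|_\infty\leq e^{c|s|}-1$, and H\"older's inequality gives
\[
\|\alpha_{sv}(T_i)-T_i\|_{p_i}\leq n\|\alpha_{sv}(R)-R\|_{np_i}\leq n(e^{c|s|}-1).
\]
A Lipschitz curve in a reflexive space is differentiable at some point. By the group property, $s\mapsto\alpha_{sv}(T_i)$ is differentiable at zero. The remaining identities in \eqref{eq:DG} hold because $\Phi$ and $\Phi^*$ commute with $\alpha_{sv}$. Finally,
\[
\tr\big((\alpha_{sv}(T_i)-T_i)(\alpha_{sv}(G_i)-G_i)\big)=\int h(z)\big(2K(z)-K(z+sv)-K(z-sv)\big)\,dz.
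\]
Dividing by $s^2$ and letting $s\to0$ gives $\tr(\partial T_i\,\partial G_i)=J$.
\end{proof}

For each $i$ we fix an orthonormal basis of eigenvectors of $T_i$, and identify operators with their matrices in this basis. The eigenvalues of $T_i$ and $G_i$ are denoted by $t_j>0$ and $g_j=t_j^{p_i-1}$, the dependence on $i$ being understood. Let $\cV_i$ be the real Hilbert space of complex matrices $X$ with $X_{jk}=0$ whenever $t_j=t_k$, and with finite norm $|X|_i$ for the inner product
\[
\langle X,X'\rangle_i=\re\sum_{t_j\neq t_k}\frac{g_j-g_k}{t_j-t_k}X_{jk}\overline{X'_{jk}}.
\]
A matrix is \emph{finite} if it has finitely many non-zero entries. The \emph{truncations} of a matrix keep the entries with $j,k\leq n$. For finite $X\in\cV_2$ and $Y\in\cV_3$ define
\[
B(X,Y)=\re\tr\big(X^*\Phi(Y)\big).
\]
The bound on $B$ below comes from the second variation. It is analogous to the bound on the maximal correlation that follows from hypercontractivity \cite{AG}.

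\begin{lemma}\label{lem:Second}
We have $\partial T_i\in\cV_i$ and $|\partial T_i|_i^2=J$. For finite $X\in\cV_i$,
\begin{equation}\label{eq:Pairing}
\re\tr(X^*\partial G_i)=\langle X,\partial T_i\rangle_i.
\end{equation}
The form $B$ extends to $\cV_2\times\cV_3$, and the extension satisfies
\[
|B(X,Y)|\leq|X|_2|Y|_3,\qquad B(X,\partial S)=\langle X,\partial T\rangle_2,\qquad B(\partial T,Y)=\langle Y,\partial S\rangle_3.
\]
\end{lemma}
\begin{proof}
The operator $(\alpha_{sv}(T_i)-T_i)\rho(sv)$ has entries $(t_k-t_j)\rho(sv)_{jk}$. The same holds for $G_i$ with $g$ in place of $t$. Divide by $s$ and let $s\to0$. We find that the entries of $\partial T_i$ and $\partial G_i$ vanish when $t_j=t_k$, and that otherwise
\[
(\partial G_i)_{jk}=\frac{g_j-g_k}{t_j-t_k}(\partial T_i)_{jk}.
\]
This proves \eqref{eq:Pairing}. The truncations of $\partial T_i$ converge to it in $\cS^{p_i}$. Inserting them in \eqref{eq:Pairing} gives $|\partial T_i|_i^2=\tr(\partial T_i\,\partial G_i)=J$.

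Let $X\in\cV_2$ and $Y\in\cV_3$ be finite and self-adjoint. Their diagonals vanish, so $\tr(XG_2)=\tr(G_3Y)=0$. Using \eqref{eq:Taylor} on the finite blocks that are perturbed, we get
\begin{align*}
1+s^2B(X,Y)=\Lambda(K,T+sX,S+sY)&\leq\|T+sX\|_{p_2}\|S+sY\|_{p_3}\\
&=1+\frac{s^2}2\big(|X|_2^2+|Y|_3^2\big)+O(s^3).
\end{align*}
Thus $2B(X,Y)\leq|X|_2^2+|Y|_3^2$. Both sides are additive over the self-adjoint and skew-adjoint parts of $X$ and $Y$, so this holds for all finite $X$ and $Y$. By scaling, $B$ has norm at most one and extends. The truncations of $\partial T_i$ converge both in $\cV_i$ and in $\cS^{p_i}$, so the last two identities follow from \eqref{eq:DG} and \eqref{eq:Pairing}.
\end{proof}

\section{A Fisher information inequality}
This section is devoted to the following estimate, which is the main step of the proof.

\begin{theorem}\label{thm:Fisher}
Let $K$ be regular and let $(T,S)$ be a maximising pair for $K$. For every direction $v$, the quantities in \eqref{eq:IJ} satisfy
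\[
J\leq(p_1-1)I.
\]
\end{theorem}

Both sides are homogeneous in $K$, so we assume $N(K)=1$ and keep the notation of Section \ref{sec:Pairs}. For functions in place of operators, the estimate follows by expanding a single square, as in the Stam-Blachman inequality \cite{Stam,Blachman}. For operators this produces weights that depend on ratios of eigenvalues. To describe them, let
\[
x_{jk}=\frac{p_i}2\log\frac{t_j}{t_k},\qquad \kappa_i(x)=\frac{\sinh(b_ix)}{\sinh(a_ix)},\qquad \kappa_i(0)=\frac{b_i}{a_i}.
\]
For a real function $\psi$ and $X\in\cV_i$, we denote by $\psi X$ the matrix with entries $\psi(x_{jk})X_{jk}$. Since $t_j/t_k=e^{2b_ix_{jk}}$ and $g_j/g_k=e^{2a_ix_{jk}}$, we have
\begin{equation}\label{eq:Weights}
\frac{g_k}{t_j}=\frac{g_j-g_k}{t_j-t_k}\,\kappa_i(x_{jk})e^{-x_{jk}},\qquad
\frac{g_j}{t_k}=\frac{g_j-g_k}{t_j-t_k}\,\kappa_i(x_{jk})e^{x_{jk}}.
\end{equation}
The passage to general means in the next lemma is modelled on the theory of monotone metrics \cite{Petz}. Monotonicity of this kind also underlies the quantum Stam inequalities of \cite{KS,HKV}.

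\begin{lemma}\label{lem:Gram}
For every mean $m$ and all finite $X\in\cV_2$ and $Y\in\cV_3$,
\begin{equation}\label{eq:Gram}
a_1^2I+\langle\kappa_2mX,X\rangle_2+\langle\kappa_3m^{-1}Y,Y\rangle_3
\geq2B(X,Y)+2a_1\langle X,\partial T\rangle_2+2a_1\langle Y,\partial S\rangle_3.
\end{equation}
\end{lemma}
\begin{proof}
The matrices $T^{-1/2}X$ and $YS^{-1/2}$ are finite, so we may form the Hilbert-Schmidt operators
\[
Z_1=\frac{\partial K(z)}{K(z)}T^{\frac12}\alpha_z(S^{\frac12}),\qquad
Z_2=T^{-\frac12}X\alpha_z(S^{\frac12}),\qquad
Z_3=T^{\frac12}\alpha_z(YS^{-\frac12}).
\]
Put $(Z,Z')=\re\int K\tr(Z^*Z')\,dz$. Then $(Z_1,Z_1)=I$, and \eqref{eq:Weights} gives
\begin{align*}
(Z_2,Z_2)&=\tr(X^*T^{-1}XG_2)=\langle\kappa_2e^{-x}X,X\rangle_2,\\
(Z_3,Z_3)&=\tr(G_3YS^{-1}Y^*)=\langle\kappa_3e^{x}Y,Y\rangle_3.
\end{align*}
By \eqref{eq:DG} and \eqref{eq:Pairing}, the mixed terms are
\[
(Z_2,Z_3)=B(X,Y),\qquad (Z_2,Z_1)=-\langle X,\partial T\rangle_2,\qquad (Z_1,Z_3)=\langle Y,\partial S\rangle_3.
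\]
The inequality $(Z,Z)\geq0$ for $Z=a_1Z_1+Z_2-Z_3$ is therefore \eqref{eq:Gram} with $m=e^{-x}$. Replacing $X$ and $Y$ by their adjoints leaves the right hand side unchanged and gives the case $m=e^x$.

Next, add $\theta$ times the inequality for $e^{-x}$ at $(e^xn_\theta^{-1}X,Y)$ to $1-\theta$ times the inequality for $e^x$ at $(e^{-x}n_\theta^{-1}X,Y)$. The right hand side is affine in $X$, so this gives \eqref{eq:Gram} with $m=1/n_\theta$. For a general mean $m=\int n_\theta^{-1}d\mu$, apply that case to $(X,(n_\theta m)^{-1}Y)$ and integrate with respect to $\mu$.
\end{proof}

It remains to choose the mean. When $p_2>2$ we use one that is not even in $x$.

\begin{lemma}\label{lem:Mean}
There are a mean $m$ and numbers $\tau_2,\tau_3>0$ with $\tau_2\tau_3=1$ such that the functions $k_2=\kappa_2m$ and $k_3=\kappa_3/m$ satisfy
\begin{equation}\label{eq:Scalar}
\frac12\left(\frac1{k_i(x)+\tau_i}+\frac1{k_i(-x)+\tau_i}\right)\geq\frac1{b_i/a_i+\tau_i},\qquad x\in\R,\quad i=2,3.
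\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $p_2\leq2$, so that $0\leq b_i-a_i<1$ for $i=2,3$. Take $m=e^{-x}$ and $\tau_2=\tau_3=1$. Since $e^{\pm x}\sinh(b_ix)+\sinh(a_ix)=e^{\pm b_ix}\sinh x$, the left hand side of \eqref{eq:Scalar} equals
\[
\frac{\sinh(a_ix)\cosh(b_ix)}{\sinh x}=\frac12\left(1-\frac{\sinh((b_i-a_i)x)}{\sinh x}\right)\geq\frac{1-(b_i-a_i)}2=a_i.
\]
The right hand side equals $a_i$, which settles this case.

Now let $p_2>2$, and write $a=a_2>1/2$ and $b=b_2$. Take $\tau_2=b/a$, $\tau_3=a/b$, $\lambda=\sqrt{4b/3}$ and
\[
m_0(x)=\frac{b\sinh(ax)}{a\sinh(bx)},\qquad m(x)=\lambda\sinh x+\sqrt{m_0(x)^2+\lambda^2\sinh^2x}.
\]

We show that $m$ is a mean. The function $D=m_0^2+\lambda^2\sinh^2x$ is even and holomorphic on the strip $|\im x|<\pi/2$, and positive on $\R$. For $|\vartheta|<\pi/2$ we have
\[
m_0(i\vartheta)^2\geq\left(\frac{\sin(a\vartheta)}{a\vartheta}\right)^2\geq1-\frac{a^2\vartheta^2}3\geq1-a^2>\frac{3b}2>\lambda^2,
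\]
so $D(i\vartheta)>0$. Let $x=y+i\vartheta$ with $y>0$ and $0<\vartheta<\pi/2$. For $0<t\leq1$, the argument of $\sinh(tx)$ lies in $(0,\pi/2)$. Its tangent is $\tan(t\vartheta)/\tanh(ty)$, which increases with $t$. Hence
\[
0\leq\arg m_0(x)\leq\arg\sinh x<\frac\pi2,\qquad\text{and so}\qquad 2\arg m_0(x)\leq\arg D(x)<\pi.
\]
By symmetry, $D$ omits $(-\infty,0]$ on the whole strip. With the principal square root, $m$ is thus holomorphic there and satisfies $m(x)m(-x)=m_0(x)^2$. For $x$ as above we have $\arg m_0(x)\leq\arg m(x)<\pi/2$, and therefore
\[
\arg m(-x)=2\arg m_0(x)-\arg m(x)\in(-\pi/2,\pi/2).
\]
By conjugation and continuity, $\re m\geq0$ on the strip. Lemma \ref{lem:Herglotz} shows that $m$ is a mean.

We turn to \eqref{eq:Scalar}. For real $x$ put $\omega=m/m_0$, so that $\omega(-x)=1/\omega(x)$. Then $k_2=\tau_2\omega$, and \eqref{eq:Scalar} holds with equality for $i=2$. Let
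\[
U=\kappa_2\kappa_3,\qquad U_0=U(0),\qquad c=\frac{\omega+\omega^{-1}}2.
\]
We have $k_3=\tau_3U/\omega$ and $b_3/a_3=\tau_3U_0$. For $i=3$, the inequality \eqref{eq:Scalar} becomes
\begin{equation}\label{eq:Goal}
\frac{1+Uc}{1+2Uc+U^2}\geq\frac1{1+U_0},\qquad\text{that is,}\qquad (U_0-1)Uc\geq U^2-U_0.
\end{equation}
Write $\sigma(x)=\sinh(x)/x$. The identity
\[
\sinh(b_2x)\sinh(b_3x)-\sinh(a_2x)\sinh(a_3x)=\sinh(x)\sinh(a_1x)
\]
shows that $U_0-1=a_1/(a_2a_3)>0$ and $U-1=(U_0-1)W$. Here, as $a_1\leq b$,
\[
W=\frac{\sigma(x)\sigma(a_1x)}{\sigma(a_2x)\sigma(a_3x)}\leq W_1:=\frac{\sigma(x)\sigma(bx)}{\sigma(ax)}.
\]
Since $U\geq1$ and $W_1\geq1$, we get
\[
\frac{U^2-U_0}{(U_0-1)U}=W+\frac{W-1}U\leq2W_1-1.
\]
On the other hand, $0\leq(\log\sigma)'(x)\leq x/3$ for $x\geq0$. This gives
\[
\log W_1\leq(1-a^2+b^2)\frac{x^2}6=\frac{bx^2}3.
\]
As $\sinh(x)/m_0(x)=xW_1$, it follows that
\[
c^2=1+\lambda^2x^2W_1^2\geq1+4W_1^2\log W_1\geq1+4W_1(W_1-1)=(2W_1-1)^2.
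\]
This proves \eqref{eq:Goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fisher}]
Define a positive measure $\nu_i$ on $\R$ by $\int_\R\psi\,d\nu_i=\langle\psi\,\partial T_i,\partial T_i\rangle_i$. It has mass $J$, and it is symmetric because $\partial T_i$ is self-adjoint. With $k_i$ and $\tau_i$ from Lemma \ref{lem:Mean}, put
\[
y_i=\frac{b_i+\tau_ia_i}{k_i+\tau_i},\qquad X=y_2\,\partial T,\qquad Y=y_3\,\partial S.
\]
The functions $y_i$ and $k_iy_i^2$ are bounded. Applying \eqref{eq:Gram} to truncations and using Lemma \ref{lem:Second}, we see that \eqref{eq:Gram} holds for these $X$ and $Y$.

Write $X=a_2\partial T+X_0$ and $Y=a_3\partial S+Y_0$. By Lemma \ref{lem:Second} and $\tau_2\tau_3=1$,
\[
2B(X,Y)\geq2a_2a_3J+2a_3\langle X_0,\partial T\rangle_2+2a_2\langle Y_0,\partial S\rangle_3-\tau_2|X_0|_2^2-\tau_3|Y_0|_3^2.
\]
We insert this in \eqref{eq:Gram}, and use the relations
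\[
a_1+a_3=b_2,\qquad a_1+a_2=b_3,\qquad 2(a_1a_2+a_1a_3+a_2a_3)=a_1b_1+a_2b_2+a_3b_3.
\]
The result is
\begin{align*}
a_1^2I-a_1b_1J&\geq\sum_{i=2}^3\int_\R\big(a_ib_i+2b_i(y_i-a_i)-\tau_i(y_i-a_i)^2-k_iy_i^2\big)\,d\nu_i\\
&=\sum_{i=2}^3(b_i+\tau_ia_i)^2\int_\R\left(\frac1{k_i+\tau_i}-\frac1{b_i/a_i+\tau_i}\right)d\nu_i.
\end{align*}
Both integrals are non-negative by \eqref{eq:Scalar} and the symmetry of $\nu_i$. Since $a_1/b_1=p_1-1$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}
We now have what is needed for the main theorem. We raise the exponent $p_1$ slightly and introduce a weight, so that the problem has a maximiser. Theorem \ref{thm:Fisher} forces the function in this maximiser to vary slowly. It is then almost unchanged by convolution with $\Gamma$, and Lemma \ref{lem:RankOne} reduces the problem to \eqref{eq:Classical}.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
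We first prove \eqref{eq:Trilinear}. Let $\langle z\rangle=(1+|z|^2)^{1/2}$. Fix $\varepsilon>0$, and let $\eta$ be the probability density proportional to $e^{-\langle z/\varepsilon\rangle}$. Each derivative of $\eta$ is bounded in modulus by a multiple of $\eta$. For $0<\delta<b_1/2$ define
\[
\frac1u=\frac1{p_1}-\delta,\qquad w(z)=e^{-\delta^2\langle z\rangle},
\]
and let $M_\delta$ be the supremum of $N(\eta*(wf))$ over non-zero $f\geq0$ with $\|f\|_u\leq1$. Then $0<M_\delta\leq\|w\|_{u'}$. We claim that
\begin{equation}\label{eq:Claim}
\limsup_{\delta\to0}M_\delta\leq C.
\end{equation}

The supremum is attained. Indeed, let $f_n$ be a maximising sequence converging weakly in $L^u$ to $f$. The non-negative functions $\eta*(wf_n)$ converge pointwise to $\eta*(wf)$, and their integrals converge as well. By Scheff\'e's lemma they converge in $L^1$, and $N$ is continuous in $L^1$ by \eqref{eq:L1}. Put $F=wf$ and $K=\eta*F$. Then $K$ is regular and $N(K)=M_\delta$. Let $(T,S)$ be a maximising pair for $K$, which exists by Proposition \ref{prop:Existence}.

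With $h$ as in \eqref{eq:IJ} and $H=\eta*h$, we have $M_\delta=\int fwH$. Since $f$ maximises this integral among non-negative functions in the unit ball of $L^u$,
\begin{equation}\label{eq:EulerF}
\|f\|_u=1,\qquad wH=M_\delta f^{u-1}.
\end{equation}
In particular $F$ is smooth and strictly positive, and $\nabla\log F$ is bounded. Fix a direction $v$ and put
\[
I_0=\int f^u(\partial\log F)^2<\infty.
\]
The Cauchy-Schwarz inequality gives $(\partial K)^2/K\leq\eta*((\partial F)^2/F)$. As $FH=M_\delta f^u$, it follows that $I\leq M_\delta I_0$. By \eqref{eq:EulerF} we also have $\partial\log H=(u-1)\partial\log F-u\,\partial\log w$, and $|\partial\log w|\leq\delta^2$. Hence
\[
J=\int\partial F\,\partial H=M_\delta\int f^u\,\partial\log F\,\partial\log H\geq M_\delta\big((u-1)I_0-u\delta^2I_0^{1/2}\big).
\]
Theorem \ref{thm:Fisher} now gives $(u-p_1)I_0\leq u\delta^2I_0^{1/2}$. Since $u-p_1=up_1\delta$, we conclude that $I_0^{1/2}\leq\delta$. Consequently
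\[
\|\partial(f^u)\|_1=u\int f^u|\partial\log F-\partial\log w|\leq2u\delta
\]
for every direction $v$.

For $y\in\R^{2d}$ this implies
\[
\int\min\{f(z)^u,f(z-y)^u\}\,dz=1-\tfrac12\|f^u-f^u(\cdot-y)\|_1\geq1-u\delta|y|.
\]
Using \eqref{eq:EulerF} and $w(z-y)\geq e^{-\delta^2|y|}w(z)$, we obtain
\[
\int F(z-y)H(z)\,dz\geq M_\delta e^{-\delta^2|y|}\int f(z-y)f(z)^{u-1}\,dz\geq M_\delta(1-2u\delta|y|).
\]
Integrate against the probability density $\Gamma(y)$. As $u\leq2p_1$, there is a constant $c_0=c_0(d,p_1)$ such that
\[
(1-c_0\delta)M_\delta\leq\Lambda(\Gamma*K,T,S).
\]
On the other hand, Lemma \ref{lem:RankOne}, the classical inequality \eqref{eq:Classical} and H\"older's inequality give
\[
\Lambda(\Gamma*K,T,S)=\int(K*\widetilde S)\,\widetilde T\leq C\|K\|_{p_1}\|\widetilde T\|_{p_2}\|\widetilde S\|_{p_3}\leq C\|wf\|_{p_1}\leq C\|w\|_{1/\delta}.
\]
Finally, $\|w\|_{1/\delta}\leq(c_d\delta^{-2d})^\delta$ with $c_d=\int e^{-|z|}dz$, and this bound tends to one. This proves \eqref{eq:Claim}.

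Now let $F\geq0$ be any continuous function of compact support, and let $T\in\cS^{p_2}$ and $S\in\cS^{p_3}$ be arbitrary. By the definition of $M_\delta$,
\[
|\Lambda(\eta*F,T,S)|\leq M_\delta\|F/w\|_u\|T\|_{p_2}\|S\|_{p_3}.
\]
As $\delta\to0$ we have $\|F/w\|_u\to\|F\|_{p_1}$, so \eqref{eq:Claim} gives \eqref{eq:Trilinear} with $\eta*F$ on the left. Letting $\varepsilon\to0$ gives \eqref{eq:Trilinear} for $F$, by \eqref{eq:L1}. The general case follows from \eqref{eq:Positive}, density and Theorem \ref{thm:Werner}.

It remains to show that $C$ is best possible, and here we allow all exponents. Let $f_1,f_2,f_3$ be non-negative continuous functions of compact support. For $R>0$ take
\[
F=f_1(\cdot/R),\qquad T=f_2(\cdot/R)\star E,\qquad S=f_3(\cdot/R)\star E.
\]
By Lemma \ref{lem:RankOne}, the product of their norms is at most $R^{4d}\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}$. With $\Gamma_R(z)=R^{2d}\Gamma(Rz)$ we have
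\[
R^{-4d}\Lambda(F,T,S)=\int(f_1*f_3*\Gamma_R)\,f_2\xrightarrow{R\to\infty}\int(f_1*f_3)\,f_2.
\]
Any constant that works in \eqref{eq:Trilinear} thus works in the classical inequality, and is at least $C$.
\end{proof}

\section{Entropy power and other exponents}
We close with the application to entropy and with a problem that our method leaves open. The deduction of the corollary from a sharp Young inequality follows \cite{BC}.

\begin{proof}[Proof of Corollary \ref{cor:EPI}]
For $0<t<1$ define $p$ and $q$ by $1/p'=t/r'$ and $1/q'=(1-t)/r'$. These exponents satisfy \eqref{eq:Exponents}. H\"older's inequality gives $\|F\|_p\leq\|F\|_r^t$ and $\|S\|_q\leq\|S\|_r^{1-t}$. By Theorem \ref{thm:Main},
\[
V_r(F\star S)\geq C_{p,q}^{-r'/d}\,V_r(F)^tV_r(S)^{1-t}.
\]
From the definition of the constant,
\[
\frac1d\log C_{p,q}=\frac{t\log t+(1-t)\log(1-t)}{r'}+\frac{\log p}p+\frac{\log q}q-\frac{\log r}r.
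\]
Since $\log p\leq p-1$, the two middle terms add up to at most $1/p'+1/q'=1/r'$. Hence
\[
V_r(F\star S)\geq e^{-1}r^{\frac1{r-1}}\left(\frac{V_r(F)}t\right)^t\left(\frac{V_r(S)}{1-t}\right)^{1-t}.
\]
The choice $t=V_r(F)/(V_r(F)+V_r(S))$ completes the proof.
\end{proof}

Because the Schatten classes are nested, the convolution of two operators is also bounded from $\cS^p\times\cS^q$ to $L^r$ when $1/p+1/q>1+1/r$. Such estimates have no counterpart for functions on $\R^{2d}$. For $p=q=1$, Lieb's inequality for ambiguity functions \cite{Lieb90} shows that the best constant is $r^{-d/r}$, attained at $T=S=E$. Theorem \ref{thm:Main} does not determine the best constants in this range. Nor does it cover the beam splitter convolution of \cite{DTG}, since our proof uses that one of the three arguments of $\Lambda$ is a function.

\begin{question}
Let $1/p+1/q>1+1/r$. Is the best constant in $\|T\star S\|_{L^r}\leq c\,\|T\|_{\cS^p}\|S\|_{\cS^q}$ obtained by testing on operators with Gaussian Weyl symbols?
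\end{question}

\end{document}
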